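\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{definition}{\sc Definition}[section]
\newtheorem{theorem}[definition]{\sc Theorem}
\newtheorem{lemma}[definition]{\sc Lemma}
\newtheorem{proposition}[definition]{\sc Proposition}
\newtheorem{corollary}[definition]{\sc Corollary}
\newtheorem{remark}[definition]{\sc Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\mathbb{R}^N}
\newcommand{\vep}{\varepsilon}
\newcommand{\lam}{\lambda}
\newcommand{\loc}{{\rm loc}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\d}{{\rm d}}
\allowdisplaybreaks[4]

\begin{document}

\title[Nonlinear diffusion equations for growing data]
{Doubly-nonlinear diffusion equations with a general monotone graph: existence for growing initial data under a sharp growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
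We study the Cauchy problem for $\partial_t v=\dv a(x,t,\nabla u)$, $v\in\beta(u)$, with a signed measure growing at infinity as initial datum. Akagi, Ishige and Sato constructed solutions assuming that $\beta$ is strictly monotone and that approximate solutions exist and satisfy uniform local estimates. We remove these assumptions for every monotone coercive flux with measurable coefficients and every surjective maximal monotone graph $\beta$. They are replaced by one explicit growth condition on the datum, which contains the known growth rates for the heat, porous medium, fast diffusion and $p$-Laplace equations. We prove that the resulting rate is optimal for each $a$ and $\beta$, and we characterize the graphs for which no growth restriction is needed. In particular, we solve the Finsler fast diffusion equation for sign-changing measures, as well as the Finsler Stefan problem.
\end{abstract}

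\maketitle

\section{Introduction}

The porous medium equation (PME), the fast diffusion equation (FDE), the $p$-Laplace parabolic equation and the Stefan problem are all special cases of the \emph{doubly-nonlinear parabolic equation}. We consider its Cauchy problem,
\begin{equation}\label{CP}
\partial_t v=\dv a(x,t,\nabla u),\quad v\in\beta(u)\ \mbox{ in } Q_S:=\Rd\times(0,S),\qquad v|_{t=0}=\mu,
\end{equation}
where $\mu$ is a signed Radon measure. Solvability depends on the growth of $\mu$ at infinity, and the admissible growth is very sensitive to $\beta$. It is square-exponential for the heat equation~\cite{Ty} and for the Stefan problem (see~\cite{KM} and references therein), and polynomial for the PME~\cite{BCP,AC} and for the degenerate $p$-Laplace equation~\cite{DH,KP}. There is no restriction for the FDE~\cite{HP} or for the singular $p$-Laplace equation (see~\cite{MP} and references therein). All three regimes occur for doubly-nonlinear equations of power type~\cite{Is}. Filtration equations with power-like nonlinearities are treated in~\cite{AD,DK}. Each of these works uses the particular behavior of $\beta$ at infinity.

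Akagi, Ishige and Sato~\cite{AIS} proposed a framework for general $a$ and $\beta$. Their main theorem justifies the passage to the limit, provided that $\beta$ is strictly monotone and that approximate solutions exist and obey certain local estimates. The estimates must then be found for each equation separately. They were left open for sign-changing solutions of the Finsler FDE~\cite[Remark 4.1]{AIS} and for the Finsler Stefan problem~\cite[\S 5.3]{AIS}.

The purpose of this paper is to make that framework unconditional. We prove local estimates for a general graph $\beta$, with no continuity, strict monotonicity or doubling property, under a single growth condition on $\mu$. We then show that the growth rate so obtained cannot be improved. To our knowledge, no criterion valid for general $\beta$ was previously available.

\subsection{Existence of solutions}

Throughout, $1<p<\infty$ and $p'=p/(p-1)$. The map $a:\Rd\times(0,\infty)\times\Rd\to\Rd$ is a Carath\'eodory function which is monotone in $\xi$ and satisfies
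\begin{equation}\label{growth}
|a(x,t,\xi)|^{p'}\le C|\xi|^p+\kappa(x,t),\qquad \kappa\in L^1_\loc(\Rd\times[0,\infty)).
\end{equation}
Moreover, $\beta$ is a maximal monotone graph in $\R\times\R$ with $0\in\beta(0)$. We write $T_k(s)=\max\{-k,\min\{s,k\}\}$.

\begin{definition}
A pair of measurable functions $u,v:Q_S\to\R$ is a \emph{weak solution} of \eqref{CP} if the following conditions hold\/{\rm :}
\begin{enumerate}
\item[\rm (i)] $T_k(u)\in L^p_\loc(0,S;W^{1,p}_\loc(\Rd))$ for all $k>0$, so that $\nabla u$ is defined a.e.\ by $\nabla u=\nabla T_k(u)$ on $\{|u|<k\}${\rm ;}
\item[\rm (ii)] $v$ and $a(x,t,\nabla u)$ belong to $L^1_\loc(\Rd\times[0,S))$, $v\in\beta(u)$ a.e., and
\begin{equation}\label{weak}
\iint_{Q_S}\big(a(x,t,\nabla u)\cdot\nabla\psi-v\,\partial_t\psi\big)\,\d x\d t=\int_{\Rd}\psi(\cdot,0)\,\d\mu
\end{equation}
for all $\psi\in C^\infty_c(\Rd\times[0,S))$.
\end{enumerate}
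It is a \emph{local-energy solution} if, in addition, $u\in L^p(t_0,T;W^{1,p}(B_R))$ and $v\in L^\infty(t_0,T;L^{p'}(B_R))$ for all $R>0$ and $0<t_0<T<S$. It is an \emph{energy solution} if this also holds for $t_0=0$.
\end{definition}

By \eqref{weak}, for a local-energy solution $v$ is weakly continuous in $t>0$ with values in $L^{p'}(B_R)$. Hence this notion agrees with~\cite[Definition 1.1]{AIS}. The main theorem of~\cite{AIS} yields such a solution if $\beta$ is strictly monotone (that is, its primitive is strictly convex) and the following hypotheses hold:
\begin{itemize}
\item[(A0)] There are energy solutions $(u_n,v_n)$ of the Cauchy--Dirichlet problems on $B_n\times(0,S)$ with data $\mu_n\in C^\infty_c(B_n)$ converging to $\mu$ weakly star.
\item[(A1)] On compact subsets of $Q_S$, $(u_n)$ is bounded in $L^\delta_tL^1_x$ for some $\delta>p$, $(\nabla u_n)$ in $L^p$, and $(v_n)$ in $L^{p'}$.
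\item[(A2)] For each $R$, $\sup_n\int_0^t\int_{B_R}(|v_n|+|a(x,\tau,\nabla u_n)|)\,\d x\d\tau\to0$ as $t\to0_+$.
\end{itemize}

We replace all of these by the structure condition
\begin{equation}\label{struct}
a(x,t,\xi)\cdot\xi\ge\Lambda^{-1}|\xi|^p,\qquad |a(x,t,\xi)|\le\Lambda|\xi|^{p-1},\qquad \beta(\R)=\R,
\end{equation}
which holds for all the model equations of~\cite{AIS}, and a condition on $\mu$. Let $\phi(s)$ be the element of $\beta^{-1}(s)$ of least modulus, and set
$$
P_\pm(\lam):=\int_1^{\max\{1,\lam\}}\frac{|\phi(\pm s)|}{s^{p'}}\,\d s,\qquad
[\mu]_A:=\max_\pm\,\limsup_{R\to\infty}\frac{P_\pm\big(AR^{-N}\mu_\pm(B_R)\big)^{p-1}}{R^p}.
$$
The function $P_+$ plays the role of the pressure in the theory of the PME (cf.~\cite{Va}). Singular data also require a local restriction, since the FDE may have no non-negative solution issuing from a Dirac mass~\cite{BF}. We shall use the following conditions on $v\in\beta(u)$:
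\begin{itemize}
\item[(S1)] $|v|\le C(1+|u|)^{q-1}$ for some $1<q<p(N-1)/(N-p)_+$, the upper bound being $\infty$ if $p\ge N$;
\item[(S2)] $|u|^\alpha\le C(1+|v|)$ for some $\alpha>0$.
\end{itemize}
Our main result reads as follows.

\begin{theorem}[Existence]\label{T:ex}
Assume \eqref{struct}. There is $A=A(N,p,\Lambda)\ge1$ with the following property. Let $\mu$ be a signed Radon measure with $[\mu]_A<\infty$, and put
$$
S:=\frac1{A[\mu]_A}\in(0,\infty].
$$
\begin{enumerate}
\item[\rm (i)] If $\mu\in L^1_\loc(\Rd)$, or if {\rm (S1)} holds, then \eqref{CP} has a weak solution on $(0,S)$.
\item[\rm (ii)] If {\rm (S1)} and {\rm (S2)} hold, it is a local-energy solution.
\item[\rm (iii)] If $\mu\in L^\infty_\loc(\Rd)$, it is an energy solution, and $u,v$ are locally bounded in $\Rd\times[0,S)$.
\end{enumerate}
If $\mu\ge0$, then $u,v\ge0$. In particular, no growth condition on $\mu$ is needed if $P_\pm(\infty)<\infty$.
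\end{theorem}

The graph $\beta$ may have arbitrarily many jumps and flat parts, and $a$ need not be strictly monotone. The range of $q$ in (S1) is optimal for $p=2$ by~\cite{BF}. We do not know whether (S2) is needed in (ii).

\subsection{Optimality of the growth condition}

The next theorem gives a matching obstruction for \emph{every} $a$ and $\beta$ as above. A solution is called non-negative if $u,v\ge0$.

\begin{theorem}[Upper bound for the existence time]\label{T:non}
Assume \eqref{struct} and let $0\le\mu\in L^\infty_\loc(\Rd)$. If \eqref{CP} has a non-negative energy solution on $(0,S)$, then
$$
S\le C(N,p,\Lambda)\,\liminf_{\lam\to\infty}\frac{|\{\mu<\lam\}|^{p/N}}{P_+(\lam/2)^{p-1}}.
$$
\end{theorem}

\begin{corollary}\label{C:iff}
Assume \eqref{struct}. For $0\le\mu\in L^\infty_\loc(\Rd)$, let $S_*(\mu)\in[0,\infty]$ be the supremum of the existence times of non-negative energy solutions.
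\begin{enumerate}
\item[\rm (i)] $S_*(\mu)>0$ for all such $\mu$ if and only if $\int_1^\infty\phi(s)s^{-p'}\d s<\infty$. In that case $S_*(\mu)=\infty$ for all such $\mu$.
\item[\rm (ii)] If $\mu(x)=V(|x|)$ with $V$ non-decreasing, then, with $C=C(N,p,\Lambda)$,
$$
\frac1C\liminf_{R\to\infty}\frac{R^p}{P_+(CV(R))^{p-1}}\le S_*(\mu)\le C\liminf_{R\to\infty}\frac{R^p}{P_+(V(R)/2)^{p-1}}.
$$
If moreover $P_+(2\lam)=O(P_+(\lam))$ as $\lam\to\infty$, then $S_*(\mu)>0$ if and only if $P_+(V(R))=O(R^{p'})$.
\end{enumerate}
\end{corollary}

For the PME, a bound on $\mu(B_R)$ is necessary for all non-negative data~\cite{AC}. For general $\beta$ this is false (see Remark~\ref{R:conc}), so some restriction on the shape of the datum in (ii) is unavoidable. We do not address uniqueness or the best constants, which are known for several of the classical equations.

\subsection{The general framework under weaker estimates}

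Without \eqref{struct}, our limiting procedure still weakens the hypotheses of~\cite{AIS}. Consider the condition
\begin{itemize}
\item[(B)] On every compact $K\subset Q_S$, the sequences $(v_n)$ and $(a(x,t,\nabla u_n))$ are uniformly integrable, $(\nabla T_k(u_n))$ is bounded in $L^p(K)$ for each $k$, and $\sup_n|K\cap\{|u_n|>k\}|\to0$ as $k\to\infty$.
\end{itemize}
It follows from (A1), but requires neither an energy bound nor any integrability of $u_n$.

\begin{theorem}[Passage to the limit]\label{T:lim}
Let $\beta$ be strictly monotone, and assume {\rm (A0)}, {\rm (B)} and {\rm (A2)}. Then, along a subsequence, $u_n\to u$ a.e., and $v_n\to v$ and $a(x,t,\nabla u_n)\to a(x,t,\nabla u)$ weakly in $L^1_\loc(Q_S)$, where $(u,v)$ is a weak solution of \eqref{CP}.
\end{theorem}

\bigskip\noindent
{\bf Structure of the paper.} Section~\ref{S:id} identifies weak limits and proves Theorem~\ref{T:lim}. Section~\ref{S:est} is the core of the paper. There we bound the flux on small superlevel sets independently of $\beta$, and iterate this bound over scales adapted to $P_\pm$. Theorem~\ref{T:ex} is proved in Section~\ref{S:ex}, and Theorem~\ref{T:non} and its corollary in Section~\ref{S:opt}. Section~\ref{S:app} contains applications. Three standard tools are collected in the Appendix.

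\bigskip\noindent
{\bf Notation.} $B(x,r)$ is a Euclidean ball, $B_r=B(0,r)$, and $cB(x,r)=B(x,cr)$. For a compact interval $I$, $T_I$ is the projection of $\R$ onto $I$. We write $D(\beta)$ for the domain of $\beta$, and $b(k)$ for the element of $\beta(k)$ of least modulus. We set $s_\pm=\max\{\pm s,0\}$ and $D_hw(t)=(w(t)-w(t-h))/h$. The variables $(x,t)$ in $a$, and the measures in integrals, are often omitted. The constant $C$ may change from line to line.

\section{Identification of weak limits}\label{S:id}

The following proposition combines Minty's trick with the time regularization of Landes~\cite{La} and with small truncations, as in~\cite{BDGO,BP}. Local properties refer to compact subsets of $Q_S$, and the $n$-th functions need only be defined on each such set for large $n$.

\begin{proposition}\label{P:id}
Let $a_n$ be monotone Carath\'eodory functions satisfying \eqref{growth} with a fixed $C$ and with $\kappa_n$ bounded in $L^1_\loc$. Suppose that $a_n(\Xi)\to a(\Xi)$ in $L^{p'}_\loc$ for each vector field $\Xi\in L^p_\loc$. Let $\beta_n$ be maximal monotone graphs with $0\in\beta_n(0)$ such that each point of $\beta$ is a limit of points of $\beta_n$. Let $u_n,\nabla u_n\in L^p_\loc$ and $v_n\in L^{p'}_\loc$ satisfy
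\begin{equation}\label{eq-n}
D_{h_n}v_n=\dv\sigma_n+f_n,\qquad \sigma_n=a_n(\nabla u_n),\qquad v_n\in\beta_n(u_n),
\end{equation}
where $h_n\to0_+$ and $f_n\to0$ uniformly. Assume that $(\nabla T_k(u_n))$ is bounded in $L^p_\loc$ for each $k$, that $u_n$ converges a.e.\ to a finite function $u$, and that $v_n\to v$ and $\sigma_n\to\sigma$ weakly in $L^1_\loc$. Then $v\in\beta(u)$ and $\sigma=a(\nabla u)$ a.e.
\end{proposition}

\begin{proof}
Note that $(v_n)$ is locally uniformly integrable. Let $(k_n,\lam_n)\in\beta_n$ converge to $(k,\lam)\in\beta$. Passing to the weak limit in $(v_n-\lam_n)T_1(u_n-k_n)\ge0$ gives $(v-\lam)(u-k)\ge0$ a.e. Using a countable dense subset of $\beta$ and maximality, we get $v\in\beta(u)$.

{\it Step 1. An energy inequality.} Fix a compact interval $I\subset\operatorname{int}D(\beta)$. For large $n$ we have $I\subset D(\beta_n)$ and $\beta_n(I)\subset[-C_I,C_I]$. Let $0\le\zeta\in C_c^\infty(Q_S)$ be supported in $\{t>t_0\}$, where $t_0>0$. Put $z=T_I(u)$, and define $w=w_\vep$ by
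$$
\vep\,\partial_tw=z-w\ \mbox{ for } t>t_0,\qquad w=\min I\ \mbox{ for } t\le t_0.
$$
Then $w$ takes values in $I$, $|\partial_tw|\le C/\vep$, and $(w_\vep,\nabla w_\vep)\to(z,\nabla z)$ in $L^p(\operatorname{supp}\zeta)$ as $\vep\to0$. We claim that, for $0<\eta\le1$,
\begin{equation}\label{landes}
\limsup_{n\to\infty}\iint\zeta\,\sigma_n\cdot\nabla T_\eta(u_n-w)\le C\eta,
\end{equation}
with $C$ independent of $\vep$ and $\eta$.

Let $\phi_n$ be a selection of $\beta_n^{-1}$. For $y\in\beta_n(\R)$ and $c\in I$, set
$$
G_n(y,c)=\int_{s<y}T_\eta\big((\phi_n(s)-c)_+\big)\,\d s+\int_{s>y}T_\eta\big((c-\phi_n(s))_+\big)\,\d s,
$$
where $s$ ranges over $\beta_n(\R)$. Then $0\le G_n\le\eta(|y|+C_I)$, and $G_n$ is Lipschitz in $c$ with constant $2(|y|+C_I)$. It is convex in $y$, and $T_\eta(u_n-c)$ is a subgradient at $y=v_n$. Moreover, $G_n(v_n,c)$ is non-increasing in $c$ for $c\le u_n$ and non-decreasing for $c\ge u_n$. With $h=h_n$, convexity and a shift in time give
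$$
\iint\zeta\,T_\eta(u_n-w)D_hv_n\ge\iint\frac{\zeta(t)-\zeta(t+h)}h\,G_n(v_n(t),w(t+h))+\iint\zeta X_n,
$$
where $X_n=[G_n(v_n(t),w(t))-G_n(v_n(t),w(t+h))]/h$. The first term on the right is at least $-C\eta$.

At a.e.\ point, $(w(t+h)-w(t))/h\to(z-w)/\vep$. Where $z>w$ we have $u\ge z$, so $w(t)<w(t+h)<u_n(t)$ for large $n$, and thus $X_n\ge0$. The same conclusion holds where $z<w$. Where $z=w$, the difference quotient of $w$ tends to zero. Therefore $(X_n)_-\le o_n(|v_n|+1)$, where $o_n$ is uniformly bounded and tends to zero a.e. By uniform integrability, $\iint\zeta(X_n)_-\to0$. Testing \eqref{eq-n} with $\zeta T_\eta(u_n-w)$ now gives \eqref{landes}.

{\it Step 2. Minty's trick.} Let $E\subset\{u\in I\}\cap\{\zeta=1\}$ be a measurable set on which $u_n\to u$ and $w_\vep\to z=u$ uniformly, the latter along a sequence $\vep\to0$. Then $\nabla u_n\to\nabla u$ weakly in $L^p(E)$ and $\sigma_n\to\sigma$ weakly in $L^{p'}(E)$. For small $\vep$ and large $n$ we have $|u_n-w|<\eta$ on $E$. Since $(\sigma_n-a_n(\nabla w))\cdot\nabla T_\eta(u_n-w)\ge0$ everywhere, \eqref{landes} yields
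$$
\limsup_{n\to\infty}\int_E(\sigma_n-a_n(\nabla w))\cdot\nabla(u_n-w)\le C\eta-\iint\zeta\,a(\nabla w)\cdot\nabla T_\eta(u-w).
$$
Let $\vep\to0$ and then $\eta\to0$. The right-hand side tends to zero, because $\nabla T_\eta(u-z)=\chi_{\{0<|u-z|<\eta\}}\nabla u$. Hence $\limsup_n\int_E\sigma_n\cdot\nabla u_n\le\int_E\sigma\cdot\nabla u$. By monotonicity of $a_n$, it follows that
$$
\int_E(\sigma-a(\Xi))\cdot(\nabla u-\Xi)\ge0\quad\mbox{for all }\Xi\in L^p(E)^N,
$$
and so $\sigma=a(\nabla u)$ on $E$. By Egorov's theorem, this proves the assertion on $\{u\in\operatorname{int}D(\beta)\}$.

{\it Step 3. Endpoints.} If $c$ is a finite endpoint of $D(\beta)$, take $I=\{c\}$, $w\equiv c$ and $G_n(y)=\int_0^yT_\eta(\phi_n(s)-c)\,\d s$. Then $|G_n|\le\eta|y|$ and $X_n=0$. Thus \eqref{landes} holds, and Step 2 applies on $\{u=c\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:lim}]
Put $\sigma_n=a(\nabla u_n)$. By (B), along a subsequence $v_n\to v$ and $\sigma_n\to\sigma$ weakly in $L^1_\loc$. For a compact interval $I\subset\operatorname{int}D(\beta)$, we may assume that $z_n=T_I(u_n)\to z$ weakly star in $L^\infty$. Lemma~\ref{A:prod} gives
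$$
\iint\zeta\,(v_n-b(z))(z_n-z)\to0\quad\mbox{for }0\le\zeta\in C^\infty_c(Q_S).
$$
The integrand is non-negative, so strict monotonicity implies that $z_n\to z$ a.e.\ along a subsequence. Exhausting $\operatorname{int}D(\beta)$, we find that $u_n$ converges a.e.\ (trivially so if $D(\beta)=\{0\}$). The limit $u$ is finite by (B).

Averaging the equation over $(t-h,t)$ gives $D_hv_n=\dv(\sigma_n+e_{n,h})$, where $e_{n,h}\to0$ in $L^{p'}_\loc$ as $h\to0$ for fixed $n$. Choose $h_n\to0$ such that $e_{n,h_n}\to0$ in $L^{p'}_\loc$. Proposition~\ref{P:id} with $a_n=a+e_{n,h_n}$ shows that $v\in\beta(u)$ and $\sigma=a(\nabla u)$. By (A2), the contribution of $0<t<t_0$ to the weak form is uniformly small as $t_0\to0$. Hence $v$ and $\sigma$ are locally integrable up to $t=0$, and \eqref{weak} follows.
\end{proof}

\section{Local estimates}\label{S:est}

From now on we assume \eqref{struct}.

\subsection{Approximation}\label{Ss:app}

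For $j\in\mathbb N$, put $h=2^{-j}$ and call the multiples of $h$ \emph{grid times}. Let $a_j$ be the mean of $a$ in $t$ over each interval $((i-1)h,ih]$. It is monotone and satisfies \eqref{struct}. By Lebesgue's differentiation theorem, applied to $t\mapsto a(x,t,\cdot)\in C(\overline{B_k})^N$ for each $k$, and by dominated convergence, $a_j(\Xi)\to a(\Xi)$ in $L^{p'}_\loc$ for all $\Xi\in L^p_\loc$. Set
$$
\phi_j(s)=\frac{s}{j(1+|s|)}+j\int_0^{1/j}\phi(s-T_r(s))\,\d r,\qquad\beta_j=\phi_j^{-1}.
$$
Then $\phi_j$ is continuous and strictly increasing, $\phi_j(0)=0$, and
\begin{equation}\label{phij}
|\phi(s-T_1(s))|\le|\phi_j(s)|\le|\phi(s)|+1.
\end{equation}
Moreover, $\phi_j\to\phi$ at the continuity points of $\phi$, so each point of $\beta$ is a limit of points of $\beta_j$.

Let $\nu$ be a compactly supported signed measure with $\nu_\pm\le\mu_\pm$, and let $\|\nu\|$ be its total variation. Let $g:\R\to\R$ be bounded, continuous and non-decreasing with $g(0)=0$. Let $v(0)$ be the mollification of $\nu$ at scale $1/j$, where $j$ is so large that its support lies in $B_j$. We solve successively, for functions which are constant in time on each interval $((i-1)h,ih]$,
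\begin{equation}\label{scheme}
D_hv=\dv\sigma-g(u)\ \mbox{ in }B_j,\quad\sigma=a_j(\nabla u),\quad u=\phi_j(v)\in W^{1,p}_0(B_j).
\end{equation}
Here $v(t)=v(0)$ for $t\le0$, and all functions are extended by zero outside $B_j$.

Each step is solvable. Indeed, let $V_0=\|v(0)\|_\infty$, continue $\beta_j$ by constants outside $[\phi_j(-V_0),\phi_j(V_0)]$, and apply the Browder--Minty theorem. Testing with $(u-\phi_j(V_0))_+$ and $(u-\phi_j(-V_0))_-$ shows that $u$ stays in this interval, so $|v|\le V_0$.

The scheme also preserves order:
\begin{equation}\label{order}
\nu\le\tilde\nu\ \mbox{ and }\ g\ge\tilde g\quad\Longrightarrow\quad u\le\tilde u.
\end{equation}
To see this, test the difference of the equations with $\delta^{-1}T_\delta((u-\tilde u)_+)$ and let $\delta\to0$. This shows that $\int(v-\tilde v)_+$ does not increase from one step to the next.

In the rest of this section, $(u,v,\sigma)$ is a solution of \eqref{scheme} and $P=P_+$. We estimate positive parts only, since negative parts are treated symmetrically. No constant depends on $j$ or $g$. In Lemmas~\ref{L:basic}--\ref{L:chain}, constants depend only on $N,p,\Lambda$.

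\subsection{Mass and flux on one scale}

For $\lam\ge0$, a ball $B$ and grid times $s<t$, set
$$
M_\lam(B,t)=\int_B(v(t)-\lam)_+\,\d x,\qquad J_\lam(B;s,t)=\int_s^t\int_{B\cap\{v>\lam\}}|\sigma|\,\d x\d\tau.
$$
Part (c) of the next lemma is the key estimate, since it does not involve $\beta$. Its proof uses level-set arguments from symmetrization theory~\cite{Ta,Va}.

\begin{lemma}\label{L:basic}
Let $B\subset B'$ be concentric balls of radii $r$ and $r+\rho$. Let $\ell=\phi_j(\lam)$ and $W=M_\lam(B',s)+\rho^{-1}J_\lam(B';s,t)$. Then\/{\rm :}
\begin{enumerate}
\item[\rm (a)] $M_\lam(B,\tau)\le W$ for $s\le\tau\le t$.
\item[\rm (b)] $\int_s^t\int_{B\cap\{\ell<u\le\ell+\delta\}}|\nabla u|^p\le\Lambda\delta W$ for $\delta>0$.
\item[\rm (c)] If $|B'\cap\{v(\tau)>\lam\}|\le\omega\le|B|/2$ for $s<\tau\le t$, then
$$
J_\lam(B;s,t)\le C\omega^{1/N}W.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
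Index the values at the grid times $ih\in[s,t]$ by $i$; sums below run over $ih\in(s,t]$. Let $x_0$ be the center of $B$. Choose $r'\in(r,r+\rho)$ such that the derivatives
$$
y_i=\frac{\d}{\d r'}\int_{B(x_0,r')\cap\{v_i>\lam\}}|\sigma_i|
$$
exist and $h\sum_iy_i\le\rho^{-1}J_\lam(B';s,t)$. Put $D=B(x_0,r')$. For $k\ge\ell$, let $\gamma(u)=\delta^{-1}T_\delta((u-k)_+)$. Test \eqref{scheme} with $\gamma(u_i)$ times a radial cut-off which decreases linearly from $1$ to $0$ between the radii $r'$ and $r'+\vep$. Since $g(u)\gamma(u)\ge0$, letting $\vep\to0$ gives
\begin{equation}\label{step}
\int_D(v_i-v_{i-1})\gamma(u_i)+\frac h{\Lambda\delta}\int_{D\cap\{k<u_i\le k+\delta\}}|\nabla u_i|^p\le hy_i.
\end{equation}
Take $k=\ell$. The function $\Gamma(y)=\int_0^y\gamma(\phi_j(y'))\,\d y'$ is convex, satisfies $0\le\Gamma(y)\le(y-\lam)_+$, and tends to $(y-\lam)_+$ as $\delta\to0$. Summing \eqref{step} over $i$ proves (b) and (a).

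To prove (c), define for $m\ge0$
$$
K_i(m)=\sup_{E\subset D,\ |E|\le m}\int_E(v_i-\lam)_+,\qquad F_i(m)=K_{i-1}(m)-K_i(m)+hy_i.
$$
Each $K_i$ is continuous, concave and non-decreasing. The sum of the $F_i$ telescopes, so that
\begin{equation}\label{tele}
\sum_iF_i(m)\le W\quad\mbox{for all }m\ge0.
\end{equation}
For $k\ge\ell$, let $E=D\cap\{u_i>k\}$, $\omega_i(k)=|E|$ and $f_i(k)=-\frac{\d}{\d k}\int_E|\nabla u_i|^p$. As $E$ is a superlevel set of $v_i$ in $D$,
$$
\int_E(v_i-v_{i-1})\ge K_i(\omega_i(k))-K_{i-1}(\omega_i(k)).
$$
Letting $\delta\to0$ in \eqref{step}, we obtain $F_i(\omega_i(k))\ge0$ for all $k\ge\ell$, and
\begin{equation}\label{fF}
hf_i(k)\le\Lambda F_i(\omega_i(k))\quad\mbox{for a.e. }k>\ell.
\end{equation}

In fact $F_i\ge0$ on all of $[0,\infty)$. It is non-negative on the closure of the range of $\omega_i$, which contains $0$ and $\omega_i(\ell)$. A gap in this range corresponds to a set on which $u_i$, and hence $v_i$, is constant. On such a gap $K_i$ is affine, so $F_i$ is concave and therefore non-negative. For $m\ge\omega_i(\ell)$, $K_i$ is constant, so $F_i$ is non-decreasing.

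Lemma~\ref{A:level} and \eqref{fF} now yield
$$
h\int_{D\cap\{u_i>\ell\}}|\sigma_i|\le C\int_\ell^\infty F_i(\omega_i)\,\omega_i^{\frac1N-1}|\omega_i'|\,\d k\le C\int_0^\omega F_i(m)\,m^{\frac1N-1}\,\d m.
$$
Summing over $i$ and using \eqref{tele} proves (c).
\end{proof}

For a ball $B$ of radius $r$, set
$$
Q(B;s,t)=r^{-N}\sup_{s\le\tau\le t}M_0(B,\tau)+r^{-N-1}J_0(B;s,t).
$$
A negative $s$ is understood to be replaced by $0$.

\begin{lemma}\label{L:one}
There is $K_0\ge1$ such that, if $Q(3B;s,t)\le\lam$ with $\lam>0$ and $K\ge K_0$, then
$$
Q(B;s,t)\le\frac{M_0(2B,s)}{r^N}+C\lam\left[K^{-1/N}+\left(\frac{(t-s)\,\phi_j(K\lam)^{p-1}}{\lam r^p}\right)^{1/p}\right].
$$
\end{lemma}

\begin{proof}
Apply Lemma~\ref{L:basic} to the pair $2B\subset3B$, for which $W\le C\lam r^N$ at every level. Since $|3B\cap\{v>K\lam\}|\le(3r)^N/K$, part (c) gives
$$
J_{K\lam}(2B;s,t)\le CK^{-1/N}\lam r^{N+1}.
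$$
Part (b) at level $0$ and H\"older's inequality give
$$
\int_s^t\int_{2B\cap\{0<v\le K\lam\}}|\sigma|\le C\big((t-s)r^N\big)^{1/p}\big(\phi_j(K\lam)\lam r^N\big)^{1/p'}.
$$
The sum of these two bounds controls $J_0(2B;s,t)$. We conclude by part (a) for the pair $B\subset2B$.
\end{proof}

\subsection{Iteration over scales}

Fix a grid time $T>0$ and write $\mathcal Q(R)=Q(B_R;0,T)$. The next lemma improves a bound on $B_{2R}$ to a much smaller bound on $B_R$. Its proof imitates a travelling wave moving towards the origin, in which each level of $v$ occupies a layer whose width is proportional to the contribution of that level to $P$.

\begin{lemma}\label{L:chain}
There are constants $A_0,A_1\ge2^N$ with the following property. Suppose that
$$
1+R^{-N}M_0(B_{2R},0)\le\underline\lam\le\overline\lam,\qquad\mathcal Q(2R)\le\overline\lam,
$$
and that
\begin{equation}\label{small}
A_0T\big(1+P(A_0\overline\lam)\big)^{p-1}\le R^p,\qquad A_0\overline\lam h\le T.
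\end{equation}
Then $\mathcal Q(R)\le A_1\underline\lam$.
\end{lemma}

\begin{proof}
Let $C_1=C_1(N)\ge1$ be the covering constant appearing in \eqref{up} and \eqref{down} below, and let $L=\max\{2^N,3C_1\}$. With $C$ from Lemma~\ref{L:one}, fix $K\ge K_0$ such that $CC_1LK^{-1/N}\le1/3$.

{\it Step 1. Levels and scales.} Put $R_*=R/30$ and $\lam_l=30^NL^{l+1}\underline\lam$ for $l\ge0$. Let $l_*\ge1$ be the least integer with $\lam_{l_*}\ge60^{N+1}\overline\lam$. Then $2^{l_*}\le\lam_{l_*}\le C\overline\lam$. For $0\le l\le l_*$, set
$$
s_l=KC_1L\lam_l,\qquad d_l=\frac{1+\phi(s_l)}{\lam_l^{1/(p-1)}},\qquad d=\sum_{l=0}^{l_*}d_l.
$$
We have $d_l\le C\int_{s_l}^{2s_l}(1+\phi(s))s^{-p'}\d s$, and these intervals are disjoint. Hence
\begin{equation}\label{dsum}
d\le C\big(1+P(C\overline\lam)\big).
\end{equation}
The numbers $d_l$ may vary wildly, so we smooth them and define
$$
\rho_l=R_*\Big(2^{-l}+2^{l-l_*}+\frac1d\sum_{i=0}^{l_*}2^{-|i-l|}d_i\Big).
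$$
Then
$$
\frac12\le\frac{\rho_{l+1}}{\rho_l}\le2,\qquad\sum_{l=0}^{l_*}\rho_l\le7R_*,\qquad\rho_l\ge R_*\max\Big\{2^{-l},\,2^{l-l_*},\,\frac{d_l}d\Big\}.
$$
Let $\tau_l$ be the least multiple of $h$ with $\tau_l\ge T\rho_l/R_*$. Then $\tau_0\ge T$ and $\tau_l\le2\tau_{l+1}$. For large $A_0$, \eqref{small} gives $h\le2^{-l_*}T$, so $\tau_l\le2T\rho_l/R_*$. Consequently, by \eqref{dsum} and \eqref{small},
\begin{equation}\label{tau}
\frac{\tau_ld_l^{p-1}}{\rho_l^p}\le\frac{2Td^{p-1}}{R_*^p}\le\vep_0,
\end{equation}
where $\vep_0$ is as small as we wish if $A_0$ is large.

Finally, define
$$
\Omega_l(t)=\Big\{x:\ |x|\le R+3\sum_{i<l}\rho_i+9R_*\Big(1-\frac tT\Big)\Big\}.
$$
For $0<t\le T$ and $x\in\Omega_l(t)$, the ball $B(x,3\rho_l)$ lies in $B_{2R}$, and in $\Omega_{l+1}(t)$ if $l<l_*$. If $l\ge1$, it also lies in $\Omega_{l-1}(t-\tau_l)$, because $3\rho_l+3\rho_{l-1}\le9\rho_l\le9R_*\tau_l/T$.

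{\it Step 2. Induction.} We claim that, for $0\le l\le l_*$ and grid times $t\in(0,T]$,
\begin{equation}\label{claim}
Q(B(x,\rho_l);t-\tau_l,t)\le\lam_l\quad\mbox{for all }x\in\Omega_l(t).
\end{equation}
For $l=l_*$ the left-hand side is at most $60^{N+1}\mathcal Q(2R)\le\lam_{l_*}$. We proceed by induction on increasing $t$ and, for fixed $t$, on decreasing $l$. Let $l<l_*$, $x\in\Omega_l(t)$ and $B=B(x,\rho_l)$.

Cover $3B$ by a number, bounded in terms of $N$, of balls of radius $\rho_{l+1}$ centered in $3B$. Apply \eqref{claim} for $l+1$ at the time $t$, and also at $t-\tau_{l+1}$ if this is positive. Since $\tau_l\le2\tau_{l+1}$, we get
\begin{equation}\label{up}
Q(3B;t-\tau_l,t)\le C_1\lam_{l+1}=C_1L\lam_l.
\end{equation}
If $t>\tau_l$, then $l\ge1$. Covering $2B$ by balls of radius $\rho_{l-1}$ and using \eqref{claim} for $l-1$ at the time $t-\tau_l$, we get
\begin{equation}\label{down}
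\rho_l^{-N}M_0(2B,t-\tau_l)\le C_1\lam_{l-1}\le\lam_l/3.
\end{equation}
If $t\le\tau_l$, we use the initial datum instead:
$$
\rho_l^{-N}M_0(2B,0)\le2^{lN}30^N\underline\lam\le\lam_l/L\le\lam_l/3.
$$
Now apply Lemma~\ref{L:one} with $\lam=C_1L\lam_l$. By \eqref{phij}, $\phi_j(K\lam)^{p-1}\le d_l^{p-1}\lam_l$. Hence, by \eqref{tau},
$$
Q(B;t-\tau_l,t)\le\frac{\lam_l}3+\frac{\lam_l}3+CC_1L\,\vep_0^{1/p}\lam_l\le\lam_l
$$
for small $\vep_0$. This proves \eqref{claim}.

Take $l=0$ and $t=T$. Since $\tau_0\ge T$ and $R_*\le\rho_0\le7R_*$, a covering of $B_R$ gives $\mathcal Q(R)\le C\lam_0$, as required.
\end{proof}

We also need estimates on the whole space. Letting $\rho\to\infty$ and then $r\to\infty$ in Lemma~\ref{L:basic}, we see that the lemma holds for $B=\Rd$ with $W=M_\lam(\Rd,s)$. In particular, for all $T$,
\begin{equation}\label{global}
M_0(\Rd,T)\le\|\nu\|,\qquad\int_0^T\!\!\int_{\{0<u\le k\}}|\nabla u|^p\le\Lambda k\|\nu\|,
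\end{equation}
and $J_1(\Rd;0,T)\le C\|\nu\|^{1+1/N}$. We now fix
$$
A=\max\{2\cdot3^NA_0A_1,\ 6^pA_0\},\qquad S=1/(A[\mu]_A).
$$

\begin{proposition}\label{P:unif}
Let $T<S$ be a positive dyadic rational. There is $R_0\ge1$, independent of $\nu$, and there is $j_0=j_0(\nu,T)$, such that
$$
\mathcal Q(R)\le A_1\big(1+R^{-N}\mu_+(B_{3R})\big)\quad\mbox{for all }R\ge R_0\mbox{ and }j\ge j_0.
$$
\end{proposition}

\begin{proof}
Put $\underline\lam(R)=1+R^{-N}\mu_+(B_{3R})$ and $\overline\lam(R)=A_1\underline\lam(2R)\ge\underline\lam(R)$. Since $P(y+y')\le P(2y)+P(2y')$, the choice of $A$ gives
$$
\limsup_{R\to\infty}A_0TR^{-p}\big(1+P(A_0\overline\lam(R))\big)^{p-1}\le6^pA_0T[\mu]_A<1.
$$
So the first condition in \eqref{small} holds for all $R\ge R_0$, with some $R_0\ge1$. By the whole-space estimates and H\"older's inequality, there is $R_\nu$, independent of $j$, such that $\mathcal Q(R)\le1$ for $R\ge R_\nu$. Choose $j_0$ so that $T$ is a grid time and the second condition in \eqref{small} holds for $R_0\le R\le R_\nu$. For such $R$, Lemma~\ref{L:chain} shows that the assertion for $2R$ implies the assertion for $R$. A downward induction completes the proof.
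\end{proof}

\subsection{Uniform integrability, boundedness and smoothing}

Let $T$ and $j\ge j_0$ be as in Proposition~\ref{P:unif}. Constants may now depend on $\mu,\beta,R,T$, but not on $\nu$ unless stated otherwise. Proposition~\ref{P:unif} and Lemma~\ref{L:basic}, applied to both signs, give for $R,k>0$ and $\lam\ge1$
\begin{gather}
\sup_{t\le T}\int_{B_R}|v(t)|+\int_0^T\!\!\int_{B_R}|\sigma|\le C,\qquad\int_0^T\!\!\int_{B_R}|\nabla T_k(u)|^p\le Ck,\label{U1}\\
\int_0^T\!\!\int_{B_R\cap\{|v|>\lam\}}|\sigma|\le C\lam^{-1/N},\label{U2}\\
\sup_{t\le T}\int_{B_R}(|v(t)|-\lam)_+\le\int_{B_{R+1}}(|v(0)|-\lam)_++C\lam^{-1/N}.\label{U3}
\end{gather}
By \eqref{phij}, $u$ is uniformly bounded on $\{|v|\le\lam\}$ for each $\lam$. Hence the fluxes $\sigma$ are uniformly integrable on $B_R\times(0,T)$, and
\begin{equation}\label{tight}
\big|(B_R\times(0,T))\cap\{|u|>k\}\big|\to0\quad\mbox{uniformly as }k\to\infty.
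\end{equation}
If $\mu\in L^1_\loc$, then \eqref{U3} and Jensen's inequality show that the functions $v$ are also uniformly integrable on $B_R\times(0,T)$.

\begin{lemma}\label{L:bdd}
If $\mu\in L^\infty_\loc(\Rd)$, then $|u|+|v|\le C$ on $B_R\times(0,T)$.
\end{lemma}

\begin{proof}
Let $\lam\ge\|\mu\|_{L^\infty(B_{2R+1})}$. Put $\lam_l=(2-2^{-l})\lam$, $r_l=(1+2^{-l})R$ and
$$
Y_l=\sup_{t\le T}M_{\lam_l}(B_{r_l},t)+J_{\lam_l}(B_{r_l};0,T).
$$
Then $Y_0\le C$ and $|B_{r_l}\cap\{v(t)>\lam_{l+1}\}|\le2^{l+1}Y_l/\lam$. Suppose that the last quantity is at most $|B_R|/2$. Apply Lemma~\ref{L:basic}(c) and then (a) at the level $\lam_{l+1}$, with the intermediate radius $(r_l+r_{l+1})/2$. The initial terms vanish, so
$$
Y_{l+1}\le C\,8^l\lam^{-1/N}Y_l^{1+1/N}.
$$
For large $\lam$, induction gives $Y_l\le8^{-Nl}Y_0$, and with it the required bound on the measure. Thus $v\le2\lam$ on $B_R\times(0,T)$. The bound for $u$ follows from \eqref{phij}.
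\end{proof}

\begin{lemma}\label{L:smooth}
Assume {\rm (S1)}. Let $0<t_0<T$ and $1\le r<\infty$, and let $j$ be large.
\begin{enumerate}
\item[\rm (i)] The functions $v$ are uniformly integrable on $B_R\times(t_0,T)$. If {\rm (S2)} also holds, then $v$ is bounded in $L^\infty(t_0,T;L^r(B_R))$ and $u$ is bounded in $L^p(t_0,T;W^{1,p}(B_R))$.
\item[\rm (ii)] For fixed $\nu$, $v$ is bounded in $L^\infty(t_0,T;L^r(\Rd))$ and $\nabla u$ is bounded in $L^p(\Rd\times(t_0,T))$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{phij}, $\beta_j(k)\le Ck^{q-1}$ for $k\ge1$, and $\beta_j(k)\to\infty$ as $k\to\infty$ uniformly in $j$. By (S1), we can choose $\theta\in(0,1)$ with $\theta>1-p/N$ and $\vartheta:=p-1-(q-1)\theta>0$. Sobolev's inequality gives
\begin{equation}\label{sob}
\|z\|_{L^{p/\theta}(B)}\le C(N,p,\theta)\|\nabla z\|_{L^p(B)}
\end{equation}
whenever $|\{z\ne0\}|\le\min\{1,|B|/2\}$, where $B$ is a ball or $\Rd$. Set
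$$
Y(k;R,s)=\sup_{s\le t\le T}M_{\beta_j(k)}(B_R,t)+J_{\beta_j(k)}(B_R;s,T).
$$
We claim that, for dyadic rationals $0\le s<s'<T$ and for large $k$ and $j$,
\begin{equation}\label{rec}
Y(2k;R,s')\le C\big(k^{-\vartheta}+\beta_j(k)^{-1/N}\big)\,Y(k;R+3,s).
\end{equation}

Write $Y=Y(k;R+3,s)$. By \eqref{U1}, $Y\le C$ and $|B_{R+3}\cap\{u(t)>k\}|\le C/\beta_j(k)$. For $\delta=2^lk$ with $l\ge0$, apply \eqref{sob} to $T_\delta((u-\delta)_+)$ and use Lemma~\ref{L:basic}(b). This gives
$$
\int_s^T|B_{R+2}\cap\{u(t)>2\delta\}|^\theta\,\d t\le C\delta^{1-p}Y.
$$
On the other hand,
$$
M_{\beta_j(2k)}(B_{R+2},t)\le C\sum_{l\ge0}(2^lk)^{q-1}|B_{R+2}\cap\{u(t)>2^{l+1}k\}|.
$$
Raising this to the power $\theta$ and integrating in time, we obtain
$$
\int_s^TM_{\beta_j(2k)}(B_{R+2},t)^\theta\,\d t\le Ck^{-\vartheta}Y.
$$
So there is a grid time $s_*\in(s,s']$ with
$$
M_{\beta_j(2k)}(B_{R+2},s_*)\le C(k^{-\vartheta}Y)^{1/\theta}\le Ck^{-\vartheta}Y.
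$$
Lemma~\ref{L:basic}(c) gives $J_{\beta_j(2k)}(B_{R+1};s_*,T)\le C\beta_j(k)^{-1/N}Y$. Part (a) then yields \eqref{rec}.

Uniform integrability follows at once from \eqref{rec}. Under (S2) we have $\beta_j(k)\ge ck^\alpha$ for large $k$. Finitely many iterations of \eqref{rec} then give $Y(k;R,s')\le C_\gamma k^{-\gamma}$ for every $\gamma>0$, $R$ and $s'>0$. Summing over $k=2^l$ bounds $\int_{B_R}v_+(t)^r$, and by (S2) also $\int_{B_R}u_+(t)^p$. Summing Lemma~\ref{L:basic}(b) with $\ell=\delta=2^l$ bounds $\iint|\nabla u_+|^p$. This proves (i).

On $\Rd$ no flux term appears, and the same argument gives
$$
M_{\beta_j(2k)}(\Rd,s')\le C_\nu k^{-\vartheta}M_{\beta_j(k)}(\Rd,s).
$$
Iterating and summing as before, and using \eqref{global} for the low levels, we obtain (ii).
\end{proof}

\section{Proof of Theorem \ref{T:ex}}\label{S:ex}

If $\beta$ is constant on an interval, then every function of $t$ alone with values in that interval solves the equation. Local estimates therefore cannot give compactness in time. We obtain pointwise convergence from ordered approximations instead, using the bi-monotone perturbation of Ammar and Wittbold~\cite{AW}.

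For $m,n\in\mathbb N$, let
$$
g^{m,n}(u)=\frac{m^{-1}u_+^{p-1}-n^{-1}u_-^{p-1}}{1+|u|^{p-1}}.
$$
If $\mu\in L^1_\loc$, put $\nu^{m,n}=\min\{\mu_+,m\}\chi_{B_m}-\min\{\mu_-,n\}\chi_{B_n}$. Otherwise (S1) holds, and we put $\nu^{m,n}=\mu_+\chi_{B_m}-\mu_-\chi_{B_n}$. Let $u_j^{m,n}$ be the solution of \eqref{scheme} with these data. By \eqref{order}, it is non-decreasing in $m$ and non-increasing in $n$.

\begin{lemma}\label{L:base}
For fixed $m,n$, every subsequence of $(u_j^{m,n})_j$ has a subsequence which converges in measure on compact subsets of $Q_S$.
\end{lemma}

\begin{proof}
We drop $m,n$ from the notation and fix $0<t_0<T<S$. The sequence $(v_j)$ is bounded in $L^\infty(t_0,T;L^r(\Rd))$ for all $r<\infty$, and $(\nabla u_j)$ is bounded in $L^p(\Rd\times(t_0,T))$. For bounded $\nu$ this follows from the maximum principle and \eqref{global}, and otherwise from Lemma~\ref{L:smooth}(ii).

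Testing \eqref{scheme} with $T_1(u_j)$ gives $\iint g(u_j)T_1(u_j)\le\|\nu\|$, which bounds $T_1(u_j)$ in $L^p$. Since $|\{|v_j(t)|>1\}|\le\|\nu\|$, Poincar\'e's inequality bounds $(|u_j|-\ell)_+$ in $L^p$ for a large constant $\ell$. Hence $(u_j)$ is bounded in $L^p(t_0,T;W^{1,p}(\Rd))$. Along a subsequence, $u_j,v_j,\sigma_j,g(u_j)$ have weak limits $u,v,\sigma,\bar g$, and $\partial_tv=\dv\sigma-\bar g$.

Let $\Phi_j(y)=\int_0^y\phi_j$ and $\Phi(y)=\int_0^y\phi$. Since $0\le\Phi_j(v_j)\le u_jv_j$, we may assume that $\Phi_j(v_j)\to\Theta$ weakly in $L^1_\loc$. By convexity, for every $\lam\in\R$,
$$
\Phi_j(\lam)+\phi_j(\lam)(v_j-\lam)\le\Phi_j(v_j)\le\Phi_j(\lam)+u_j(v_j-\lam).
$$
By Lemma~\ref{A:prod}, $u_jv_j\to uv$ in distributions. Hence, for $\lam$ in a countable dense set of continuity points of $\phi$,
$$
\Phi(\lam)+\phi(\lam)(v-\lam)\le\Theta\le\Phi(\lam)+u(v-\lam)\quad\mbox{a.e.}
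$$
Letting $\lam\to v(x,t)$ gives $\Theta=\Phi(v)$. The second inequality then says that $u\in\partial\Phi(v)$, that is, $v\in\beta(u)$.

Let $\zeta=\psi(t)\zeta_R(x)$, where $0\le\psi\in C_c^\infty(t_0,T)$ and $\zeta_R$ is a cut-off function equal to $1$ on $B_R$ with $|\nabla\zeta_R|\le C/R$. Testing \eqref{scheme} with $\zeta u_j$ gives
$$
\iint\zeta\big(\sigma_j\cdot\nabla u_j+g(u_j)u_j\big)\le\iint\frac{\zeta(t+h)-\zeta(t)}h\,\Phi_j(v_j)+\frac CR.
$$
For the limit, Lemma~\ref{A:chain} gives
$$
\iint\zeta(\sigma\cdot\nabla u+\bar gu)\ge\iint\partial_t\zeta\,\Phi(v)-\frac CR.
$$
Subtracting, and using the weak convergences, we find
$$
\limsup_{j\to\infty}\iint\zeta\Big[(\sigma_j-a_j(\nabla u))\cdot\nabla(u_j-u)+(g(u_j)-g(u))(u_j-u)\Big]\le\frac{2C}R.
$$
Both terms in the brackets are non-negative, and $C$ does not depend on $R$. Letting $R\to\infty$ shows that $(g(u_j)-g(u))(u_j-u)\to0$ in $L^1_\loc$. Since $g$ is strictly increasing, $u_j\to u$ locally in measure. A diagonal argument in $t_0$ and $T$ finishes the proof.
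\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:ex}]
Choose a subsequence of $(j)$ along which $u_j^{m,n}\to u^{m,n}$ locally in measure for all $m,n$. The limits remain monotone in $m$ and in $n$. Hence
$$
u=\lim_{n\to\infty}\lim_{m\to\infty}u^{m,n}
$$
exists a.e., and all these limits are finite a.e.\ by \eqref{tight}. Local convergence in measure is metrizable. We can therefore choose $m(n)\ge n$ and $j(n)\ge n$ such that $u_n:=u_{j(n)}^{m(n),n}\to u$ locally in measure, and a.e.\ along a subsequence. We take $j(n)$ so large that, for each dyadic rational $T<S$, the estimates of Section~\ref{S:est} apply to $u_n$ for all large $n$. The corresponding initial data converge to $\mu$ weakly star, and $g^{m(n),n}\to0$ uniformly.

By \eqref{U1} and \eqref{U2}, the fluxes $\sigma_n$ are uniformly integrable on each $B_R\times(0,T)$. The functions $v_n$ are locally uniformly integrable in $Q_S$, by \eqref{U3} if $\mu\in L^1_\loc$ and by Lemma~\ref{L:smooth}(i) otherwise. Moreover, $\int_0^t\int_{B_R}|v_n|\le Ct$. Pass to weak limits $v$ and $\sigma$ along a subsequence. Proposition~\ref{P:id} shows that $v\in\beta(u)$ and $\sigma=a(\nabla u)$. Testing \eqref{scheme} with $\psi\in C^\infty_c(\Rd\times[0,S))$, shifting the time difference to $\psi$ and letting $n\to\infty$, we obtain \eqref{weak}. This proves (i).

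Assertion (ii) follows from Lemma~\ref{L:smooth}(i), and (iii) from Lemma~\ref{L:bdd} and \eqref{U1}, by weak lower semicontinuity. If $\mu\ge0$, then $u_n,v_n\ge0$ by \eqref{order}.
\end{proof}

\section{Optimality of the growth condition}\label{S:opt}

The idea is to show that, when the datum is large near infinity, every sublevel set of $u$ disappears in a short time.

\begin{proof}[Proof of Theorem~\ref{T:non}]
Write $P=P_+$ and $\sigma=a(\nabla u)$. If $P(\infty)<\infty$, the asserted upper bound is infinite. So we assume $P(\infty)=\infty$, and then $\phi$ is unbounded above. Fix $T<S$. Extend the solution to $t<0$ by $v=\mu$ and $\sigma=0$.

{\it Step 1. An entropy inequality.} We claim that, if $k=\phi(\lam)>0$, then
\begin{equation}\label{ent}
\partial_t(\lam-v)_++\dv(\chi_{\{u<k\}}\sigma)\le0\quad\mbox{in }\Rd\times(-\infty,S).
\end{equation}
Some care is needed when $\lam$ lies inside a jump of $\beta$ (cf.~\cite{Ca}). Let $\beta(k)=[\lam^-,\lam^+]$. Apply Lemma~\ref{A:chain} with $\gamma(u)=\pm\delta^{-1}T_\delta((u-k)_\pm)$ and let $\delta\to0$. We find that
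\begin{align*}
m^-&:=-\partial_t(\lam^--v)_+-\dv(\chi_{\{u<k\}}\sigma),\\
m^+&:=-\partial_t(v-\lam^+)_++\dv(\chi_{\{u>k\}}\sigma)
\end{align*}
are non-negative measures. Since $\sigma=0$ a.e.\ on $\{u=k\}$, the function $z=T_{[\lam^-,\lam^+]}(v)$ satisfies $\partial_tz=m^+-m^-$. By mollification, $\partial_t(\lam-z)_+\le m^-$. Since $(\lam-v)_+=(\lam^--v)_++(\lam-z)_+$, we obtain \eqref{ent}.

{\it Step 2. Sublevel sets have finite measure.} Fix $k_0>\phi(1)$. Let $\lam$ satisfy $k_1:=\phi(\lam/2)>k_0$ and $R^N:=|\{\mu<\lam\}|<\infty$. In this step constants may depend on $\lam,R,T$. For $\lam/2\le\lam'<\lam$, let $k=\phi(\lam')$ and
$$
\omega_{\lam'}(r)=1+\operatorname*{ess\,sup}_{0<t<T}|B_r\cap\{v(t)\le\lam'\}|.
$$
Use Lemma~\ref{A:chain} with $\gamma(u)=-(k-u)_+$ and $\Gamma(y)=\int_y^\infty(k-\phi(s))_+\d s$, and test with the $p$-th power of a cut-off function. We have $0\le\Gamma(\mu)\le k\lam'\chi_{\{\mu<\lam\}}$ and $(k-u)_+\le k\chi_{\{v\le\lam'\}}$. Hence, for $r\ge1$,
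\begin{equation}\label{cacc}
\int_0^T\!\!\int_{B_{2r}\cap\{u<k\}}\big(|\nabla u|^p+|\sigma|\big)\le C\omega_{\lam'}(4r).
\end{equation}
Then \eqref{ent} gives, for a.e.\ $t\in(0,T)$,
\begin{equation}\label{deficit}
\int_{B_r}(\lam'-v(t))_+\le\lam'R^N+Cr^{-1}\omega_{\lam'}(4r).
\end{equation}
It follows that $\omega_{\lam''}(r)\le C(1+r^{-1}\omega_{\lam'}(4r))$ for $\lam''<\lam'$. Starting from the trivial bound $Cr^N$ and applying this $N$ times, we see that $\omega_{\lam'}$ is bounded for every $\lam'<\lam$. Letting $r\to\infty$ and then $\lam'\to\lam$ in \eqref{deficit}, we obtain
\begin{equation}\label{holes}
|\{u(t)<k_1\}|\le|\{v(t)\le\lam/2\}|\le2R^N\quad\mbox{for a.e. }t\in(0,T).
\end{equation}
By \eqref{cacc}, $|\nabla u|^p$ and $|\sigma|$ are integrable on $\{u<k_1\}\cap Q_T$.

{\it Step 3. Sublevel sets disappear.} Constants now depend only on $N,p,\Lambda$. For $k_0<k<k_1$, set
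\begin{gather*}
\omega(k,t)=|\{u(t)<k\}|,\qquad f(k,t)=\partial_k\int_{\{u(t)<k\}}|\nabla u|^p,\\
G(k,t)=\int_{\Rd}(b(k)-v(t))_+.
\end{gather*}
Use Lemma~\ref{A:chain} with $\gamma(u)=-\int_u^\infty\varphi(k)\,\d k$, where $0\le\varphi\in C_c(k_0,k_1)$, so that $\Gamma(y)=\int\varphi(k)(b(k)-y)_+\d k$. By Step 2 we may integrate over $\Rd$. As $\varphi$ is arbitrary, for a.e.\ $k$ the function $G(k,\cdot)$ is non-increasing and satisfies
$$
G\le b(k)R^N,\qquad\partial_tG\le-\Lambda^{-1}f\quad\mbox{for a.e. }t\in(0,T).
$$
Since $v\ge0$, we also have $G\le b(k)\omega$.

Let $E=E(k_0)$ be the set of $t\in(0,T)$ with $|\{u(t)<k_0\}|>0$. It does not depend on $\lam$. Integrating the derivative of $(G+\delta)^{1/N}$ in time and letting $\delta\to0$, we get
$$
\int_E\omega^{\frac1N-1}f\,\d t\le Cb(k)R.
$$
Put $\varrho=\omega^{1/N}$. For a.e.\ $t\in E$, Lemma~\ref{A:level} applied to $(k_1-u(t))_+$ gives $(\partial_k\varrho)^{1-p}\le C\omega^{\frac1N-1}f$. Hence
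\begin{equation}\label{speed}
\int_E(\partial_k\varrho)^{1-p}\,\d t\le Cb(k)R\quad\mbox{for a.e. }k\in(k_0,k_1).
\end{equation}
Let $\Pi=\int_{k_0}^{k_1}b(k)^{-1/(p-1)}\d k$. By \eqref{holes}, $\int_{k_0}^{k_1}\partial_k\varrho\,\d k\le CR$. So H\"older's inequality gives, for a.e.\ $t\in E$,
$$
\Pi^p\le(CR)^{p-1}\int_{k_0}^{k_1}b(k)^{-p'}(\partial_k\varrho)^{1-p}\,\d k.
$$
Integrating over $E$ and using \eqref{speed}, we find $|E|\,\Pi^p\le CR^p\,\Pi$.

By Fubini's theorem, $P(\lam/2)\le(p-1)(k_0+\Pi)$. Since $P(\lam/2)\to\infty$, we conclude that
$$
|E(k_0)|\le C\liminf_{\lam\to\infty}|\{\mu<\lam\}|^{p/N}P(\lam/2)^{1-p}.
$$
Finally, $|E(k_0)|\to T$ as $k_0\to\infty$, because $u$ is finite a.e. Letting $T\to S$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:iff}]
In (ii), the lower bound follows from Theorem~\ref{T:ex}(iii) and $\mu(B_R)\le|B_R|V(R)$. The upper bound is trivial for bounded $V$. Otherwise it follows from Theorem~\ref{T:non} with $\lam=V(R)$, since $\{\mu<V(R)\}\subset B_R$. In (i), if $P_+(\infty)<\infty$, then $[\mu]_A=0$ for all $\mu\ge0$. If $P_+(\infty)=\infty$, choose $V$ with $P_+(V(R)/2)\ge R^{p'+1}$; then $S_*(\mu)=0$ by (ii).
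\end{proof}

\begin{remark}[Concentrated data]\label{R:conc}
{\rm
For general $\beta$, no bound on the growth of $\mu(B_R)$ is necessary for all data, even if $P_+(\infty)=\infty$. Let $N\ge3$, $p=2$ and $a(\xi)=\xi$. Choose a continuous, strictly increasing $\phi$ with
$$
P_+(\infty)=\infty,\qquad\liminf_{s\to\infty}\phi(s)s^{\frac2N-1}=0.
$$
For this, let $\phi$ alternate between being almost constant and being equal to $s$ on long intervals. Given distinct points $x_i\to\infty$ and arbitrary masses $M_i>0$, we can choose heights $V_i$ and disjoint balls $B(x_i,r_i)$, $r_i\le1$, with $V_i|B_{r_i}|=M_i$ and $\phi(V_i)r_i^{N-2}\le2^{-i}$. Put
$$
\mu=\sum_iV_i\chi_{B(x_i,r_i)},\qquad\bar u(x)=\sum_i\phi(V_i)\min\Big\{1,\Big(\frac{r_i}{|x-x_i|}\Big)^{N-2}\Big\}.
$$
Then $\bar u$ is locally bounded and superharmonic, and $\bar u\ge\phi(\mu)$. By the classical comparison principle~\cite{Va}, the solutions of the Cauchy--Dirichlet problems on $B_n$ with datum $\mu$ increase with $n$ and stay below $\bar u$. By the local energy inequality, their limit is a global energy solution.
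}
\end{remark}

\section{Applications}\label{S:app}

Let $H\in C^1(\Rd\setminus\{0\})$ be a norm. The flux $a(\xi)=H(\xi)\nabla H(\xi)$ of the Finsler Laplacian $\Delta_H$ is monotone and satisfies \eqref{struct} with $p=2$. Strict convexity of the unit ball of $H$ is not needed.

\subsection{Finsler FDE}

For $\beta(u)=|u|^{q-2}u$ with $q>2$, we have $P_\pm(\infty)<\infty$. Theorem~\ref{T:ex} therefore gives the following result. It removes the sign restriction from the existence assertion of~\cite[Theorem 1.5]{AIS}.

\begin{corollary}
If $2<q<2(N-1)/(N-2)_+$, then the Cauchy problem for $\partial_t(|u|^{q-2}u)=\Delta_Hu$ has a global local-energy solution for every signed Radon measure. For any $q>2$, it has a global weak solution for every datum in $L^1_\loc(\Rd)$.
\end{corollary}

\subsection{Finsler Stefan problem}

Let $c>0$, and let $\beta(u)=u$ for $u>0$, $\beta(0)=[-c,0]$, and $\beta(u)=u-c$ for $u<0$. Then (S1) and (S2) hold, and $P_\pm(\lam)=\log\lam+O(1)$ as $\lam\to\infty$.

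\begin{corollary}
If $\gamma:=\limsup_{R\to\infty}R^{-2}\log(1+|\mu|(B_R))<\infty$, then the Cauchy problem for $\partial_tv=\Delta_Hu$, $v\in\beta(u)$, has a local-energy solution on $(0,1/(A\gamma))$.
\end{corollary}

\subsection{Between slow and fast diffusion}

Let $a$ be any monotone flux satisfying \eqref{struct}. For $\beta(u)=|u|^{q-2}u$, the function $P_+$ grows like a power if $q<p$, is logarithmic if $q=p$, and is bounded if $q>p$. These are the three regimes of~\cite{Is}.

Our results also resolve the transition between them. Suppose that $\phi(s)$ is comparable to $s^{1/(p-1)}(\log s)^\alpha$ for large $s$. By Corollary~\ref{C:iff}, a radially non-decreasing datum $V(|x|)\ge0$ admits a non-negative energy solution for some positive time if and only if
$$
V(R)\le\exp\big(CR^{p'/(1+\alpha)}\big)\ \mbox{ when }\alpha>-1,\qquad V(R)\le\exp\exp\big(CR^{p'}\big)\ \mbox{ when }\alpha=-1,
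$$
for some $C$ and all large $R$. For $\alpha<-1$ there is no restriction.

\appendix

\section{Some lemmas}

The first lemma is a variant of~\cite[Lemma 5.1]{Li}.

\begin{lemma}\label{A:prod}
Let $z_n\to z$ and $v_n\to v$ weakly in $L^1_\loc(Q_S)$, with $z_n$ and $\nabla z_n$ bounded in $L^p_\loc$. Suppose that $\psi*v_n$ {\rm (}convolution in $x${\rm )} is bounded in $BV_\loc(Q_S)$ for each $\psi\in C_c^\infty(\Rd)$. If $(z_n)$ is bounded in $L^\infty$, or if $(v_n)$ is bounded in $L^r_\loc$ for some $r>p'$, then $z_nv_n\to zv$ in distributions.
\end{lemma}

The $BV$ hypothesis holds for solutions of \eqref{CP} and of \eqref{scheme} whenever $v_n$ and the fluxes are bounded in $L^1_\loc$.

\begin{proof}
For an even mollifier $\psi_\delta$ and a test function $\zeta$,
$$
\iint\zeta z_nv_n=\iint\big(\zeta z_n-\psi_\delta*(\zeta z_n)\big)v_n+\iint\zeta z_n\,(\psi_\delta*v_n).
$$
The factor in parentheses in the first term is $O(\delta)$ in $L^p$, and it is uniformly bounded in the first case. So the first term tends to zero as $\delta\to0$, uniformly in $n$. For fixed $\delta$, $\psi_\delta*v_n\to\psi_\delta*v$ strongly in $L^1_\loc$, and in $L^{p'}_\loc$ in the second case. Hence the second term converges to $\iint\zeta z(\psi_\delta*v)$.
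\end{proof}

The next lemma is a local form of the chain rule of Alt and Luckhaus~\cite[Lemma 1.5]{AL}.

\begin{lemma}\label{A:chain}
Let $\beta(\R)=\R$. Suppose that $\partial_tv=\dv\sigma+f$ and $v\in\beta(u)$, where $u,\nabla u\in L^p_\loc$ and $v,\sigma,f\in L^{p'}_\loc$. Let $\gamma$ be Lipschitz and non-decreasing, and let $\Gamma$ be a primitive of $\gamma\circ\phi$. Then, in distributions,
$$
\partial_t\Gamma(v)=\dv(\gamma(u)\sigma)-\sigma\cdot\nabla\gamma(u)+f\gamma(u).
$$
For an energy solution of \eqref{CP} with $\mu\in L^\infty_\loc$, extended by $v=\mu$ and $\sigma=0$ for $t<0$, the inequality ``$\le$'' holds in $\Rd\times(-\infty,S)$.
\end{lemma}

\begin{proof}
By convexity, $D_h\Gamma(v)\le\gamma(u)D_hv$, and the reverse inequality holds for forward differences. These differences of $v$ satisfy the equation with $\sigma$ and $f$ replaced by their time averages, which converge in $L^{p'}_\loc$. Test with $\zeta\gamma(u)$, where $\zeta\ge0$, and let $h\to0$. For the last assertion use backward differences only, noting that they vanish for $t<0$.
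\end{proof}

The last lemma goes back to Talenti~\cite{Ta}.

\begin{lemma}\label{A:level}
Let $D$ be a ball or $\Rd$, let $z\in W^{1,p}(D)$, and put $\omega(k)=|\{z>k\}|$ and $f(k)=-\frac{\d}{\d k}\int_{\{z>k\}}|\nabla z|^p$. Suppose that $\omega(\ell)$ is finite and at most $|D|/2$. Then, with $C=C(N)$,
$$
\omega^{1-\frac1N}\le Cf^{1/p}|\omega'|^{1/p'}\quad\mbox{for a.e. }k>\ell\mbox{ with }\omega(k)>0,
$$
and
$$
\int_{\{z>\ell\}}|\nabla z|^{p-1}\le C\int_{\{k>\ell:\ \omega(k)>0\}}f\,\omega^{\frac1N-1}|\omega'|\,\d k.
$$
\end{lemma}

\begin{proof}
By the coarea formula, $-\frac{\d}{\d k}\int_{\{z>k\}}|\nabla z|$ is the perimeter of $\{z>k\}$ in $D$ for a.e.\ $k$. The relative isoperimetric inequality and H\"older's inequality on $\{k<z\le k+\delta\}$, with $\delta\to0$, give the first assertion. The function $k\mapsto\int_{\{z>k\}}|\nabla z|^{p-1}$ is absolutely continuous, because $\nabla z=0$ a.e.\ on the preimage of a null set. By H\"older's inequality, its derivative has modulus at most $f^{1/p'}|\omega'|^{1/p}$. By the first assertion, this is at most $Cf\omega^{\frac1N-1}|\omega'|$.
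\end{proof}

\end{document}
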